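\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{titlesec}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathsf{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection}{0.5em}{}

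\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{A Torelli theorem for Hilbert schemes of points on noncommutative planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rank one torsion-free sheaves on a noncommutative projective plane are parametrized by smooth projective varieties of dimension $2n$, the Nevins--Stafford deformations of the Hilbert schemes of $n$ points on $\PP^2$. We prove that for each $n\ge 2$ this variety alone determines the plane. The theorem holds for every plane, including those whose cubic is singular or nonreduced and those which are finite over their center. We also show that the automorphism group of the plane is a retract of the automorphism group of the Hilbert scheme. The two groups are equal for $n=2$, for general Sklyanin planes, and for the compactified Calogero--Moser spaces.
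\end{abstract}

\tableofcontents

\section{Introduction}

A noncommutative projective surface usually has only a curve's worth of points, and yet its sheaves move in ordinary algebraic varieties of the same dimension as in the commutative case. These moduli spaces are the main link between such surfaces and classical geometry. It is natural to ask whether anything is lost along this link, that is, whether a single moduli space remembers the noncommutative surface.

This paper answers the question for Hilbert schemes of points on noncommutative planes. We work over $\C$. Let
\[ A = T(V)/(R), \qquad R\subset V\otimes V, \qquad \dim V=\dim R=3 \]
be an Artin--Schelter regular algebra of dimension three with Hilbert series $(1-t)^{-3}$ \cite{AS,ATV1}. The plane $\PP^2_A$ is the category $\qgr A$ of finitely generated graded right modules modulo finite dimensional ones, together with the objects $\OO(i)$ given by the modules $A(i)$. Nevins and Stafford \cite{NS} constructed a smooth projective variety $M_n(A)$ of dimension $2n$ which parametrizes the torsion-free objects with Hilbert polynomial $\binom{m+2}{2}-n$. See \cite{DV} for a related construction and \cite[\S 17.3]{Rains} for other surfaces.

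For the polynomial ring, $M_n(A)$ is the Hilbert scheme $(\PP^2)^{[n]}$. For the homogenized Weyl algebra it is a compactification of the Calogero--Moser space \cite{BW,FGIK}.

\subsection{Reconstruction of the plane}

The space $M_1(A)$ is the commutative plane whatever $A$ is. Our main result says that two points already suffice to see all of $\PP^2_A$.

\begin{thm}\label{thm:intro_torelli}
Let $A$ and $A'$ be two algebras as above and let $n\ge 2$. The following are equivalent.
\begin{itemize}
\item[1)] The varieties $M_n(A)$ and $M_n(A')$ are isomorphic.
\item[2)] There is a $\C$-linear equivalence $\qgr A\simeq \qgr A'$ taking each $\OO(i)$ to $\OO(i)$.
\item[3)] There are linear isomorphisms $g,h:V\to V'$ with $(h\otimes g)R=R'$.
\end{itemize}
\end{thm}

The equivalence of 2) and 3) is well known \cite{BP} and is recalled in Lemma \ref{lem:isom_planes}. The rest is Theorem \ref{thm:torelli}. The isomorphism in 1) is not required to respect a Poisson structure, a boundary divisor or a universal family.

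For Sklyanin algebras the theorem is a classification by elliptic data, see Corollary \ref{cor:sklyanin}. The variety attached to a smooth elliptic curve $E$ and the translation by $s\in E$, where $3s\neq 0$, determines and is determined by the pair $(E,3s)$.

The closest earlier results known to us are local. Hitchin \cite{Hitchin} studied the deformations of $(\PP^2)^{[n]}$ through Poisson geometry and showed that a generic one is governed by an elliptic curve and a translation. Li \cite{Li} realized generic deformations of Hilbert schemes of del Pezzo surfaces as moduli spaces on noncommutative surfaces. Belmans, Fu and Raedschelders \cite{BFR} compared the first order deformations of a surface and of its Hilbert square using Hochschild cohomology. Theorem \ref{thm:intro_torelli} is global and has no genericity hypothesis.

\subsection{Automorphisms}

Call an isomorphism of Hilbert schemes \emph{natural} if it is induced by an equivalence as in 2). In the commutative case $\Aut((\PP^2)^{[n]})=\PGL(3)$, so all automorphisms are natural \cite{BOR}. We expect this to persist.

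\begin{conj}\label{conj:natural}
For $n\ge 2$ every automorphism of $M_n(A)$ is natural.
\end{conj}

We do not prove the conjecture for all $A$. What we obtain is the following, which combines Theorem \ref{thm:torelli}, Proposition \ref{prop:two_points} and Theorem \ref{thm:generic_aut} below.

\begin{thm}\label{thm:intro_aut}
For all $A$ and all $n\ge 2$ the map $\Aut(\PP^2_A)\to \Aut(M_n(A))$ is a split injection. Conjecture \ref{conj:natural} holds for $n=2$. For fixed $n$ it holds for all but finitely many members of any flat family of algebras over a smooth connected curve which contains the polynomial ring.
\end{thm}

In particular the compactified Calogero--Moser space has automorphism group $\SL(2)\ltimes\C^2$ for every $n\ge 2$.

\subsection{The collinear contraction}

A general point of $M_n(A)$ need not be a subobject of $\OO$, so the arguments with subschemes and symmetric powers used in the commutative case are not available. We use Mori theory instead.

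We show that $M_n(A)$ has exactly one extremal ray on which the canonical class is negative. The curves in this ray sweep out the analogue of the locus of collinear subschemes, which is the locus destabilized at the first Bridgeland wall for $(\PP^2)^{[n]}$ \cite{ABCH}. Its normalization is the projectivization of a Steiner bundle on $\PP(V)$ which records the multiplication $A_{n-1}\otimes V\to A_n$. We then recover $R$ from this one multiplication map.

Two of the tools are borrowed. The bound on the Picard number uses the decomposition of the diagonal of Ellingsrud--Str{\o}mme \cite{ES} and Beauville \cite{Beauville}. The cubic curve of $A$ appears as the scheme of unstable lines of the Steiner bundle, as in the Torelli theorems of Dolgachev--Kapranov \cite{DK} and Vall\`es \cite{Valles}. The curve alone does not determine the plane, and the missing line bundle is supplied by Lemma \ref{lem:kernel}.

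\section{Noncommutative planes}

Throughout, $A$ and $A'$ are algebras as in the introduction. Such an algebra is a noetherian domain \cite{ATV1,ATV2}, and its opposite is of the same kind. We write $\OO(i)$ for objects of $\qgr A$ and $\mc O$ for structure sheaves of commutative schemes. The space $\PP(V)$ parametrizes lines in $V$.

\subsection{Sheaves}

\subsubsection{Cohomology}
Objects of $\qgr A$ will be called sheaves, and $H^q(F)=\Ext^q(\OO,F)$. By \cite[\S 8]{AZ},
\begin{equation}\label{eq:cohomology}
H^0(\OO(j))=A_j,\qquad H^1(\OO(j))=0,\qquad H^2(\OO(j))\simeq A_{-j-3}^*,
\end{equation}
and there is no higher cohomology. Composition of maps between the $\OO(i)$ is multiplication in $A$.

Every sheaf has a finite resolution by sums of the $\OO(i)$, so its Hilbert polynomial has the form
\[ \chi(F(m))=\rk(F)\binom{m+2}{2}+\deg(F)\,(m+1)+\text{const}. \]
Rank and degree are additive and $\deg\OO(j)=j$. A sheaf of rank zero has degree $\ge 0$, and we call it \emph{finite} if its degree is zero. A sheaf is \emph{torsion-free} if it has no nonzero subsheaf of rank zero. The sheaves $\OO(j)$ are torsion-free.

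A nonzero subsheaf of a torsion-free sheaf $I$ of rank one has degree at most $\deg I$. Filtering by the summands we get
\begin{equation}\label{eq:degree_bound}
\deg F\le j\cdot \rk F\qquad\text{for every } F\subset \OO(j)^{\oplus k}.
\end{equation}

\subsubsection{Duality}
A module $N$ of Gelfand--Kirillov dimension at most one has $\Hom_A(N,A)=\Ext^1_A(N,A)=0$ \cite[Thm.~4.1]{ATV2}. Passing to the limit over the truncations of $N$ gives
\begin{equation}\label{eq:finite_vanishing}
\Hom(Z,\OO(j))=\Ext^1(Z,\OO(j))=0\qquad\text{for every finite sheaf } Z.
\end{equation}
Serre duality holds in the form
\begin{equation}\label{eq:serre}
\Ext^q(F,G)^*\simeq \Ext^{2-q}(G,\omega F),
\end{equation}
where $\omega F$ is $F(-3)$ twisted by a fixed graded automorphism of $A$ \cite[Appendix A]{DV}. In particular $\omega$ preserves torsion-freeness, and $\omega F$ has the Hilbert polynomial of $F(-3)$.

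\subsection{The point scheme}\label{ssec:points}

Let $\Pi=\Proj\Sym V$, so that $H^0(\Pi,\mc O(1))=V$, and let $\Omega(1)$ be the kernel of $V\otimes\mc O\to\mc O(1)$. For $j\ge1$, multiplication in $A$ gives
\[ \mu_j:A_{j-1}\otimes\Omega(1)\to A_j\otimes\mc O,\qquad \mc C_j:=\coker\mu_j. \]
Put $\mc C_0=\mc O$. Then $\bigoplus_j\mc C_j$ is a family of cyclic left $A$-modules with $\mc C_1=\mc O(1)$. The sheaf $\mc C_2$ is the cokernel of the $3\times 3$ matrix of linear forms
\[ \mathsf m:R\otimes\mc O\to V\otimes\mc O(1) \]
obtained by evaluating the second tensor factor. Let $E\subset\Pi$ be the zero scheme of $\det\mathsf m$.

We use the following results of \cite{ATV1}.
\begin{enumerate}[a)]
\item The matrix $\mathsf m$ has rank at least two at every point of $\Pi$.
\item Either $E$ is a cubic divisor, or $E=\Pi$ and $R=(\theta\otimes1)\Lambda^2V$ for some $\theta\in\GL(V)$. In the second case $A$ is called \emph{linear}.
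\item The scheme $E$ carries a family of left point modules $\bigoplus_{j\ge0}\mc M_j$. Each $\mc M_j$ is a line bundle on $E$, the family is generated by $\mc M_0=\mc O_E$, and $V\otimes\mc M_0\to\mc M_1$ is the evaluation map onto $\mc O_E(1)$.
\end{enumerate}
In both cases of b) we have $H^0(\mc O_E)=\C$.

\begin{lem}\label{lem:line_bundles}
For $j\ge2$ the sheaf $\mc C_j$ is a line bundle on $E$.
\end{lem}
\begin{proof}
The sheaf $\mc C_j$ is a quotient of $A_{j-2}\otimes\mc C_2$, so $\det\mathsf m$ annihilates it.

We check by induction that its fibers have dimension at most one. For $j\ge 1$ and $p\in\Pi$,
\[ \mc C_{j+1}(p)=\coker\big(R\otimes\mc C_{j-1}(p)\to V\otimes\mc C_j(p)\big). \]
If $\mc C_j(p)=0$ there is nothing to prove. Otherwise $\mc C_{j-1}(p)$ and $\mc C_j(p)$ are lines, and the surjection $V\otimes\mc C_{j-1}(p)\to\mc C_j(p)$ defines a point of $\Pi$. The displayed map is the value of $\mathsf m$ at that point, and a) applies.

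So $\mc C_j$ is locally a cyclic $\mc O_E$-module. By c) it surjects onto the line bundle $\mc M_j$, and therefore it is equal to $\mc M_j$.
\end{proof}

\begin{lem}\label{lem:C2}
Use an isomorphism $g:V\to V'$ to identify $\Pi$ with $\Pi'$. There is an isomorphism $h:V\to V'$ with $(h\otimes g)R=R'$ if and only if $\mc C_2\simeq\mc C_2'$. In that case $h$ is unique up to a scalar.
\end{lem}
\begin{proof}
The surjection $V\otimes\mc O(1)\to\mc C_2$ gives identifications
\[ V=H^0(\mc C_2(-1)),\qquad R=\ker\big(H^0(\mc C_2(-1))\otimes H^0(\mc O(1))\to H^0(\mc C_2)\big). \]
If $E$ is a cubic, this holds because $\mathsf m$ is injective and so resolves $\mc C_2$. If $A$ is linear, it holds because $\mc C_2\simeq\mc O(2)$ and the surjection is $\theta^{-1}$ followed by multiplication.

Hence the maps $h$ correspond bijectively to isomorphisms $\mc C_2\to\mc C_2'$. Finally $\End(\mc C_2)=H^0(\mc O_E)=\C$.
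\end{proof}

\subsection{Isomorphisms of planes}

\begin{defn}
An \emph{isomorphism} $\PP^2_A\to\PP^2_{A'}$ is a sequence $(g_i)_{i\in\Z}$ of linear isomorphisms $V\to V'$, each taken up to a scalar, such that $(g_{i+1}\otimes g_i)R=R'$ for all $i$.
\end{defn}

We regard $g_i$ as acting on $\Hom(\OO(i),\OO(i+1))$. An equivalence $\qgr A\simeq\qgr A'$ fixing the $\OO(i)$ gives such a sequence.

Conversely, a sequence identifies the full subcategories of graded modules with objects $A(i)$ and $A'(i)$. Graded modules are the contravariant linear functors on these subcategories. So the sequence induces an equivalence $\qgr A\simeq \qgr A'$ which fixes the $\OO(i)$ and preserves Hilbert polynomials. Rescaling the $g_i$ changes it by an isomorphism of functors.

\begin{lem}[cf.~\cite{BP}]\label{lem:isom_planes}
Fix $i\in\Z$. The map $(g_j)_j\mapsto g_i$ is a bijection from $\Isom(\PP^2_A,\PP^2_{A'})$ to the set of isomorphisms $g:V\to V'$, up to scalars, such that $(h\otimes g)R=R'$ for some isomorphism $h$.
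\end{lem}
\begin{proof}
By Lemma \ref{lem:C2}, $g_j$ determines $g_{j+1}$ up to a scalar. The same lemma for the opposite algebras shows that $g_{j+1}$ determines $g_j$. So the map is injective.

By regularity, $(R\otimes V)\cap(V\otimes R)$ is spanned by one tensor $w$, and contracting $w$ in either its first or its last factor gives an isomorphism $V^*\to R$ \cite{AS}. Suppose that $(g_{i+1}\otimes g_i)R=R'$. Then $(1\otimes g_{i+1}\otimes g_i)w$ is a nondegenerate element of $V\otimes R'$. Hence there is a unique isomorphism $g_{i+2}$ with $(g_{i+2}\otimes g_{i+1}\otimes g_i)w=w'$. Contracting the last factor gives $(g_{i+2}\otimes g_{i+1})R=R'$. The sequence extends to the left in the same way.
\end{proof}

\section{Moduli spaces of monads}

\subsection{The Nevins--Stafford spaces}

A \emph{monad} over a scheme $T$ is a complex
\begin{equation}\label{eq:monad}
\OO(-1)\otimes\mc U_{-1}\xrightarrow{a}\OO\otimes\mc U_0\xrightarrow{b}\OO(1)\otimes\mc U_1
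\end{equation}
in degrees $-1,0,1$, where the $\mc U_i$ are vector bundles on $T$, such that $a$ is injective and $b$ is surjective at each point of $T$.

\begin{thm}[{\cite[\S\S 5--8]{NS}}]\label{thm:NS}
\begin{itemize}
\item[1)] Torsion-free sheaves with Hilbert polynomial $\binom{m+2}{2}-n$ have a fine moduli space $M_n(A)$. It is smooth and projective, with tangent space $\Ext^1(I,I)$ of dimension $2n$ at $I$.
\item[2)] Taking cohomology identifies monads of ranks $(n,2n+1,n)$ whose fibers have torsion-free cohomology with flat families of such sheaves.
\item[3)] For a flat family of algebras over a smooth curve $B$ the same statements hold over $B$, and the relative moduli space is smooth and projective over $B$.
\end{itemize}
\end{thm}

From now on $n\ge2$ and $M=M_n(A)$. The universal monad on $M$ is unique up to tensoring with a line bundle. The two line bundles
\begin{equation}\label{eq:HN}
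H=\det\mc U_1\otimes(\det\mc U_{-1})^{-1},\qquad N=(\det\mc U_1)^{2n+1}\otimes(\det\mc U_0)^{-n}
\end{equation}
do not depend on this choice.

An isomorphism of planes carries monads to monads. It therefore induces an isomorphism $M_n(A)\to M_n(A')$, and these are the natural isomorphisms of the introduction.

\subsection{Picard number and canonical class}

\begin{prop}\label{prop:b2}
The variety $M$ is connected, $b_2(M)\le2$, and $K_M^{-1}\simeq H^{3}$.
\end{prop}
\begin{proof}
Let $\mc H$ be the Hom complex between the two pullbacks of the universal monad to $M\times M$. It is a complex of vector bundles in degrees $0,1,2$. By \eqref{eq:cohomology} its fiber at $(I,J)$ computes $\Ext^*(I,J)$.

A nonzero map $I\to J$ is injective, and so it is an isomorphism because the Hilbert polynomials agree. Thus $\Hom(I,J)$ is $\C$ on the diagonal and zero elsewhere. Also $\Ext^2(I,J)^*=\Hom(J,\omega I)=0$, since $\omega I$ is torsion-free of degree $-3$.

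It follows that $\mc H$ is quasi-isomorphic to a map of vector bundles $F^0\to F^1$ with $\rk F^1-\rk F^0=2n-1$. This map fails to be injective exactly on the diagonal, which has the expected codimension $2n$. By the Porteous formula \cite[Thm.~14.4]{Fulton}, the class $c=c_{2n}(F^1-F^0)$ is a combination of the components of the diagonal with positive coefficients. So the operator
\[ \alpha\mapsto p_{2*}(p_1^*\alpha\cup c) \]
on $H^*(M,\Q)$ is bijective. Its image lies in the subring generated by the Chern classes of the $\mc U_i$, so that subring is everything. In particular $M$ is connected.

Tensoring the universal monad with a line bundle $\Lambda$ multiplies $\det\mc U_0\otimes(\det\mc U_{-1})^{-2}$ by $\Lambda$. We may therefore run the argument with this line bundle trivial, and this gives $b_2(M)\le2$.

On the diagonal the cohomology sheaves of $\mc H$ are $\mc O_M$, $T_M$ and $0$. There $\det\mc H^0$ is trivial, and
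\[ \mc H^1=\mc Hom(\mc U_{-1},\mc U_0)^{\oplus3}\oplus\mc Hom(\mc U_0,\mc U_1)^{\oplus3},\qquad \mc H^2=\mc Hom(\mc U_{-1},\mc U_1)^{\oplus6}. \]
Hence $\det T_M=H^{3(2n+1)}\otimes H^{-6n}=H^3$.
\end{proof}

\subsubsection{A curve of canonical degree zero}
The following curve plays the role of a fiber of the Hilbert--Chow map.

\begin{lem}\label{lem:gamma}
There is a map $\gamma:\PP^1\to M$ with $H\cdot\gamma=0$ and $N\cdot\gamma=1$.
\end{lem}
\begin{proof}
Let $Z$ be any sheaf with Hilbert polynomial $1$, for instance the image of a right point module. It is a simple object. For $I\in M_k(A)$ the monad gives $\chi(I,Z)=1$, and $\Ext^2(I,Z)^*=\Hom(Z,\omega I)=0$. Therefore
\begin{equation}\label{eq:hom_to_point}
\dim\Hom(I,Z)=1+\dim\Ext^1(I,Z).
\end{equation}
So $I$ surjects onto $Z$, with kernel in $M_{k+1}(A)$. Starting from $\OO$ we obtain $J_0\in M_{n-2}(A)$ and a subsheaf $J\in M_{n-1}(A)$ with $J_0/J\simeq Z$.

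The sheaf $Z'=\omega Z$ also has Hilbert polynomial $1$. By \eqref{eq:serre} we have $\Ext^2(Z,Z')\ne0$, while $\Ext^2(J_0,Z')=0$. Thus $\Ext^1(J,Z')\neq0$, and \eqref{eq:hom_to_point} gives $\dim\Hom(J,Z')\ge2$. A pencil of such maps defines a flat family $\mc I$ of points of $M$ by
\[ 0\to\mc I\to J\boxtimes\mc O_{\PP^1}\to Z'\boxtimes\mc O_{\PP^1}(1)\to0. \]

For every $m$ the complex $R\Gamma(\mc I(m))$ on $\PP^1$ has degree $-1$. In terms of the monad of $\mc I$, these complexes for $m=-2,-1,0$ are
\[ \mc U_{-1}[-1],\qquad \mc U_1[-1],\qquad [\mc U_0\to V\otimes\mc U_1]. \]
So $\mc U_{-1},\mc U_0,\mc U_1$ have degrees $1,2,1$, and the lemma follows from \eqref{eq:HN}.
\end{proof}

\section{The collinear contraction}

\subsection{Kronecker modules}

For $I\in M$ write $U_{-1},U_0,U_1$ for the vector spaces in its monad, and put $X_I=\ker b$. This sheaf has rank $n+1$ and degree $-n$, and there is an exact sequence
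\begin{equation}\label{eq:X}
0\to\OO(-1)\otimes U_{-1}\to X_I\to I\to0.
\end{equation}
Since $X_I$ is the kernel of a surjection $\OO\otimes U_0\to\OO(1)\otimes U_1$, the vanishing in \eqref{eq:cohomology} gives
\begin{equation}\label{eq:orthogonal}
\Ext^*(X_I,\OO(-1))=0.
\end{equation}

\begin{lem}\label{lem:subsheaves}
A subsheaf $F\subset X_I$ of rank $r\le n$ has degree at most $-r$.
\end{lem}
\begin{proof}
Let $F_0=F\cap\OO(-1)^{\oplus n}$ and let $I'\subset I$ be the image of $F$. If $I'=0$ the claim is \eqref{eq:degree_bound}. Otherwise $F_0$ has rank $r-1$, and $\deg F_0\le 1-r$ and $\deg I'\le0$. Suppose that $\deg F>-r$. Then both inequalities are equalities, and in particular $I/I'$ is finite.

The quotient $Q=\OO(-1)^{\oplus n}/F_0$ has rank $k=n-r+1\ge1$ and degree $-k$. Choose a maximal set of summands $\OO(-1)$ whose direct sum $S$ injects into $Q$. Then $Q/S$ has rank zero, since otherwise one more summand would inject into it. So $S\simeq\OO(-1)^{\oplus k}$ and $Q/S$ is finite. By \eqref{eq:finite_vanishing} a projection $S\to\OO(-1)$ extends to $Q$. We obtain a nonzero map $f:\OO(-1)^{\oplus n}\to\OO(-1)$ which vanishes on $F_0$.

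Let $e\in\Ext^1(I,\OO(-1))$ be the pushout of \eqref{eq:X} along $f$. It is nonzero, because by \eqref{eq:orthogonal} the map $f$ does not extend to $X_I$. On the other hand $F/F_0\simeq I'$ splits the pushout over $I'$. So $e$ comes from $\Ext^1(I/I',\OO(-1))$, which is zero by \eqref{eq:finite_vanishing}. This is a contradiction.
\end{proof}

The map $b$ is a linear map $U_0\to V\otimes U_1$, that is, a representation of dimension $(2n+1,n)$ of the Kronecker quiver with three arrows. Such a representation is \emph{stable} if every nonzero proper subrepresentation of dimension $(d_0,d_1)$ satisfies $(2n+1)d_1-nd_0>0$.

Since $2n+1$ and $n$ are coprime, the stable representations have a projective fine moduli space $\mathsf K$, on which $(\det\mc U_1)^{2n+1}\otimes(\det\mc U_0)^{-n}$ is ample \cite{King}.

\begin{prop}\label{prop:kappa}
For every $I\in M$ the representation $b$ is stable. Hence there is a morphism $\kappa:M\to\mathsf K$, and $N$ is the pullback of an ample line bundle. Moreover $\kappa(I)=\kappa(J)$ if and only if $X_I\simeq X_J$.
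\end{prop}
\begin{proof}
A subrepresentation of dimension $(d_0,d_1)$ gives a map $\OO^{\oplus d_0}\to\OO(1)^{\oplus d_1}$ with kernel $F\subset X_I$. Let $s\le d_1$ be the rank of its image. By \eqref{eq:degree_bound},
\[ \rk F=d_0-s,\qquad \deg F\ge-s. \]

If $\rk F\le n$, Lemma \ref{lem:subsheaves} gives $-s\le s-d_0$, so $d_0\le2d_1$. Then $(2n+1)d_1-nd_0\ge d_1$, which is positive unless $d_0=d_1=0$.

If $\rk F=n+1$, then $\deg F\le\deg X_I=-n$, so $s\ge n$. This forces $(d_0,d_1)=(2n+1,n)$. Stability follows.

Finally, $X_I$ is quasi-isomorphic to the two-term complex $b$. By \eqref{eq:cohomology}, maps $X_I\to X_J$ are the same as maps of these complexes, which are the maps of Kronecker representations.
\end{proof}

\subsection{Collinear sheaves}

Call $I\in M$ \emph{collinear} if $H^0(I(1))\ne0$, and let $P\subset M$ be the set of collinear sheaves. For $0\neq l\in V$ define $L_l$ by
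\begin{equation}\label{eq:line}
0\to\OO(-n-1)\xrightarrow{l}\OO(-n)\to L_l\to0.
\end{equation}
By \eqref{eq:cohomology} the module of twisted sections of $L_l$ is $(A/lA)(-n)$. So $\End(L_l)=\C$, and $L_l$ determines $l$ up to a scalar. By \eqref{eq:finite_vanishing} it has no nonzero finite subsheaf. Applying $\Hom(-,\OO(-1))$ to \eqref{eq:line} gives
\begin{equation}\label{eq:ext_line}
\Ext^1(L_l,\OO(-1))=A_n/A_{n-1}l.
\end{equation}

\begin{lem}\label{lem:collinear}
The collinear sheaves are exactly the nonsplit extensions
\[ 0\to\OO(-1)\to I\to L_l\to0. \]
Each of them has $\dim H^0(I(1))=1$.
\end{lem}
\begin{proof}
Let $I$ be collinear. A nonzero map $\OO(-1)\to I$ is injective, and its cokernel $Q$ has Hilbert polynomial $m+1-n$. Comparing Hilbert polynomials shows that $H^0(I(m))=0$ for $m\le0$. By \eqref{eq:cohomology} the same is true of $Q$.

Therefore $\Gamma=\bigoplus_mH^0(Q(m))$ is a finitely generated module representing $Q$, and it satisfies $\Hom_A(\C,\Gamma)=\Ext^1_A(\C,\Gamma)=0$ \cite{AZ}. Regularity of $A$ gives $\Tor^A_q(\Gamma,\C)\simeq\Ext_A^{3-q}(\C,\Gamma)$ up to a shift of grading. So $\Gamma$ has projective dimension at most one. As $Q$ has rank zero, the minimal resolution has the form
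\[ 0\to\bigoplus_{i=1}^rA(-q_i)\to\bigoplus_{i=1}^rA(-p_i)\to\Gamma\to0, \]
with $p_1\le\dots\le p_r$ and $q_1\le\dots\le q_r$.

By minimality the first $i$ summands on the left inject into the sum of those $A(-p_j)$ with $p_j<q_i$. Comparing ranks gives $p_i<q_i$ for all $i$. Since $\sum_i(q_i-p_i)=\deg Q=1$, we get $r=1$ and $q_1=p_1+1$. The Hilbert polynomial gives $p_1=n$, so $Q\simeq L_l$ for some $l$. The extension does not split because $I$ is torsion-free. Since $n\ge2$ we have $H^0(L_l(1))=0$, and so $\dim H^0(I(1))=1$.

Conversely, let $I$ be an extension of $L_l$ by $\OO(-1)$ which has a nonzero subsheaf $T$ of rank zero. Then $T$ injects into $L_l$, so it is not finite, and hence $L_l/T$ is finite. The extension splits over $T$, and by \eqref{eq:finite_vanishing} it splits. So every nonsplit extension is torsion-free and defines a point of $P$.
\end{proof}

\subsubsection{The Steiner bundle}
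Because $A$ is a domain, the spaces \eqref{eq:ext_line} are the fibers of a vector bundle $\mc G$ of rank $n+1$ on $\PP(V)$, defined by
\begin{equation}\label{eq:steiner}
0\to A_{n-1}\otimes\mc O(-1)\to A_n\otimes\mc O\to\mc G\to0.
\end{equation}
Let $\pi:\PP(\mc G)\to\PP(V)$ be its bundle of lines.

The extension with class represented by $f\in A_n$ is the cokernel of
\[ (f,-l):\OO(-n-1)\to\OO(-1)\oplus\OO(-n). \]
These cokernels form a flat family over the open set of pairs $(l,f)$ with $l\neq 0$ and $f\notin A_{n-1}l$. The classifying map is constant on the fibers of the projection from this open set to $\PP(\mc G)$, and that projection has local sections. We obtain a morphism
\[ \iota:\PP(\mc G)\to M. \]

By Lemma \ref{lem:collinear} it is a bijection onto $P$. So $P$ is closed, and we give it the reduced structure. A finite bijection in characteristic zero is birational, so $\iota$ is the normalization of $P$.

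\begin{prop}\label{prop:fibers}
The positive dimensional fibers of $\kappa$ are exactly the images under $\iota$ of the fibers of $\pi$. There is a map $\ell:\PP^1\to M$ with $N\cdot\ell=0$ and $H\cdot\ell=1$.
\end{prop}
\begin{proof}
By \eqref{eq:X} we have $\dim H^0(X_I(1))=n+\dim H^0(I(1))$, so $X_I$ determines whether $I$ is collinear. Consider the evaluation map
\[ \mathrm{ev}:\OO(-1)\otimes H^0(X_I(1))\to X_I. \]
If $I\notin P$ its cokernel is $I$. By Proposition \ref{prop:kappa} the fiber of $\kappa$ through $I$ is then a single point.

Suppose that $I$ is an extension of $L_l$. The kernel of $X_I\to L_l$ is an extension of $\OO(-1)$ by $\OO(-1)^{\oplus n}$, which splits. So $\mathrm{ev}$ gives an exact sequence
\[ 0\to\OO(-1)\otimes W\to X_I\to L_l\to0,\qquad \dim W=n+1. \]
By \eqref{eq:orthogonal} the connecting map $W^*\to\Ext^1(L_l,\OO(-1))$ is bijective. Thus $X_I$ is the universal extension of $L_l$ by copies of $\OO(-1)$. It depends only on $[l]$, and it determines $[l]$. This proves the first claim.

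Now fix $l$ and the corresponding map $b$. Each hyperplane $U_{-1}\subset W$ completes $b$ to a monad, whose cohomology is a nonsplit extension of $L_l$ by $\OO(-1)$. Let $\ell$ be given by a pencil of hyperplanes. Along it $\mc U_0$ and $\mc U_1$ are trivial and $\mc U_{-1}$ has degree $-1$, which gives the intersection numbers.
\end{proof}

\subsection{The negative extremal ray}

\begin{prop}\label{prop:ray}
The closed cone of curves of $M$ has exactly one extremal ray on which $K_M$ is negative. An irreducible curve has its class in this ray if and only if $\kappa$ contracts it.
\end{prop}
\begin{proof}
The classes $\ell$ and $\gamma$ are independent, so by Proposition \ref{prop:b2} the cone is two dimensional. It contains no line because $M$ is projective.

The class $N$ is nef and nonzero, and $N\cdot\ell=0$. So $\R_{\ge0}\ell$ is one of the two extremal rays. It consists of the classes in the cone on which $N$ vanishes, and the irreducible curves in it are those contracted by $\kappa$. On this ray $K_M\cdot\ell=-3$.

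Write $\gamma=t\ell+\rho$ with $t\ge0$ and $\rho$ in the other ray. Then $\rho\ne0$ because $N\cdot\gamma=1$. Since $K_M\cdot\gamma=0$ we get $K_M\cdot\rho=3t\ge0$.
\end{proof}

\section{Reconstruction}

\subsection{Recovering the relations}

We return to the notation of Section \ref{ssec:points}. For $j\ge2$ let $\mc K_j$ be the kernel of the restriction of $\mu_j$ to $E$, so that
\begin{equation}\label{eq:four_term}
0\to\mc K_j\to A_{j-1}\otimes\Omega(1)|_E\to A_j\otimes\mc O_E\to\mc C_j\to0
\end{equation}
is exact. By Lemma \ref{lem:line_bundles} this sequence is locally split. So $\mc K_j$ is a subbundle of rank
\[ 2\dim A_{j-1}-\dim A_j+1=\dim A_{j-2}. \]

\begin{lem}\label{lem:kernel}
For $j\ge2$ there is an isomorphism $\mc K_j\simeq A_{j-2}\otimes\mc C_2(-3)$ of vector bundles on $E$.
\end{lem}
\begin{proof}
The bundle $\mc K_2$ has rank one. Taking determinants in \eqref{eq:four_term} and using $\det\Omega(1)=\mc O(-1)$ gives $\mc K_2\simeq\mc C_2(-3)$.

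By associativity the composition
\[ A_{j-2}\otimes\mc K_2\to A_{j-2}\otimes V\otimes\Omega(1)|_E\to A_{j-1}\otimes\Omega(1)|_E \]
lands in $\mc K_j$. Fix a closed point of $E$ and a basis $y_1,y_2$ of the fiber of $\Omega(1)$. The fiber of $\mc K_2$ is spanned by a tensor $x_1\otimes y_1+x_2\otimes y_2$ with $(x_1,x_2)\ne(0,0)$. On fibers our map is
\[ a\mapsto ax_1\otimes y_1+ax_2\otimes y_2, \]
which is injective because $A$ is a domain. A map between vector bundles of the same rank which is injective on all fibers is an isomorphism.
\end{proof}

\begin{prop}\label{prop:multiplication}
Let $n\ge2$. Suppose that $g:V\to V'$, $\alpha:A_{n-1}\to A'_{n-1}$ and $\beta:A_n\to A'_n$ are linear isomorphisms with
\begin{equation}\label{eq:compatible}
\beta(av)=\alpha(a)\,g(v)\qquad\text{for all } a\in A_{n-1},\ v\in V.
\end{equation}
Then $(h\otimes g)R=R'$ for some isomorphism $h:V\to V'$.
\end{prop}
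\begin{proof}
Identify $\Pi$ with $\Pi'$ using $g$. Then $\alpha$ and $\beta$ identify $\mu_n$ with $\mu_n'$, so $\mc C_n\simeq\mc C_n'$. By Lemma \ref{lem:line_bundles} the annihilator of $\mc C_n$ is the ideal of $E$. Hence $E=E'$ as subschemes, and $\mc K_n\simeq\mc K_n'$.

By Lemma \ref{lem:kernel} this says that $\mc C_2^{\oplus d}\simeq(\mc C_2')^{\oplus d}$ with $d=\dim A_{n-2}\ge1$. Line bundles on $E$ are indecomposable because $H^0(\mc O_E)=\C$. The Krull--Schmidt theorem \cite{Atiyah} gives $\mc C_2\simeq\mc C_2'$, and Lemma \ref{lem:C2} gives $h$.
\end{proof}

\subsection{The Torelli theorem}

\begin{thm}\label{thm:torelli}
For $n\ge2$ the natural map
\[ \Isom(\PP^2_A,\PP^2_{A'})\to\Isom(M_n(A),M_n(A')) \]
has a left inverse $\mathsf r$ which is compatible with composition. In particular $M_n(A)\simeq M_n(A')$ if and only if $\PP^2_A\simeq\PP^2_{A'}$, and $\Aut(\PP^2_A)\to\Aut(M_n(A))$ is a split injection.
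\end{thm}
\begin{proof}
Let $\phi:M_n(A)\to M_n(A')$ be an isomorphism. It preserves the canonical class and the cone of curves. By Proposition \ref{prop:ray} it matches the curves contracted by $\kappa$ with those contracted by $\kappa'$. By Proposition \ref{prop:fibers} these curves sweep out $P$ and $P'$. So $\phi(P)=P'$, and $\phi$ lifts to an isomorphism of normalizations $\PP(\mc G)\to\PP(\mc G')$.

Two points of $\PP(\mc G)$ lie in the same fiber of $\pi$ exactly when they are joined by a curve contracted by $\kappa\iota$. So the lift sends fibers to fibers. It therefore covers an isomorphism $\PP(V)\to\PP(V')$, induced by some $g:V\to V'$.

An isomorphism of projective bundles gives $\mc G\simeq g^*\mc G'\otimes\mc O(k)$ for some $k$. The two Steiner bundles have the same rank and degree, so $k=0$. In \eqref{eq:steiner} we have $A_n=H^0(\mc G)$, and the left hand term is the kernel of evaluation. So the isomorphism $\mc G\simeq g^*\mc G'$ extends to the resolutions, and this gives $\alpha$ and $\beta$ satisfying \eqref{eq:compatible}.

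By Proposition \ref{prop:multiplication} and Lemma \ref{lem:isom_planes} there is a unique isomorphism of planes $(g_i)$ with $g_{-n-1}=g$ up to a scalar. We define $\mathsf r(\phi)=(g_i)$. The assignment $\phi\mapsto g$ respects composition, so $\mathsf r$ does too.

Suppose finally that $\phi$ is induced by $(g_i)$. By \eqref{eq:line} it takes extensions of $L_l$ to extensions of $L_{g_{-n-1}(l)}$. Hence $\mathsf r(\phi)=(g_i)$.
\end{proof}

\subsubsection{Elliptic planes}
As a first consequence, $M_n(A)\simeq(\PP^2)^{[n]}$ for some $n\ge 2$ only when $A$ is linear.

Now suppose that $E$ is a cubic, and put $\tau_A=\mc C_2(-2)\in\Pic(E)$. The resolution $\mathsf m$ gives $\chi(\mc C_2(-1))=3$, so $\tau_A$ has total degree zero. It is nontrivial, since otherwise the formula for $R$ in the proof of Lemma \ref{lem:C2} would make $A$ linear.

For the Sklyanin algebra of the translation $\sigma$ by $s$ we have $\mc C_2\simeq\mc O_E(1)\otimes(\sigma^{\pm1})^*\mc O_E(1)$ \cite{ATV1}. So $\tau_A=\pm3s$, the sign depending on conventions.

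\begin{cor}\label{cor:sklyanin}
Suppose that $E$ is a smooth cubic and $n\ge2$. Then $M_n(A)\simeq M_n(A')$ if and only if $E'$ is a smooth cubic and there is an isomorphism of elliptic curves $\Pic^0(E)\to\Pic^0(E')$ taking $\tau_A$ to $\tau_{A'}$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:torelli} and Lemmas \ref{lem:C2} and \ref{lem:isom_planes}, the Hilbert schemes are isomorphic exactly when the triples $(E,\mc O_E(1),\tau_A)$ and $(E',\mc O_{E'}(1),\tau_{A'})$ are. Translations act transitively on $\Pic^3(E)$ and trivially on $\Pic^0(E)$, so the middle entry can be dropped.
\end{proof}

\section{Automorphism groups}

By Theorem \ref{thm:torelli}, Conjecture \ref{conj:natural} says that the kernel of
\[ \mathsf r:\Aut(M_n(A))\to\Aut(\PP^2_A) \]
is trivial. An element of this kernel acts on $\PP(\mc G)$ through an automorphism of $\mc G$ over the identity of $\PP(V)$.

\subsection{Two points}

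\begin{prop}\label{prop:two_points}
For every $A$ we have $\Aut(M_2(A))=\Aut(\PP^2_A)$.
\end{prop}
\begin{proof}
Both $\PP(\mc G)$ and $M_2(A)$ are smooth and connected of dimension four, so $\iota$ is an isomorphism. An automorphism of $\mc G$ is a pair $(\alpha,\beta)$ as in \eqref{eq:compatible} with $g=1$. For $n=2$ this means that $(\alpha\otimes1)R=R$. By Lemma \ref{lem:C2} the map $\alpha$ is a scalar, so it acts trivially on $\PP(\mc G)$.
\end{proof}

\subsection{Deformations of the commutative plane}

\begin{thm}\label{thm:generic_aut}
Let $(A^t)_{t\in B}$ be a flat family of algebras over a smooth connected curve, with $A^0$ a polynomial ring for some point $0\in B$. Fix $n\ge2$. Then $\Aut(M_n(A^t))=\Aut(\PP^2_{A^t})$ for all but finitely many $t$.
\end{thm}
\begin{proof}
Let $\mc X\to B$ be the relative moduli space. The line bundle $H$, the bundle $\mc G$ and the map $\iota$ are all defined over $B$. We claim that the following hold for all $t$ in a Zariski neighborhood of $0$.
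\begin{enumerate}[a)]
\item The bundle $\mc G_t$ has only scalar endomorphisms.
\item The complete linear system of $H_t$ defines a morphism $\psi_t:\mc X_t\to\PP^d$ which is birational onto its image.
\item The set $\psi_t(P_t)$ spans $\PP^d$.
\end{enumerate}

The bundle $\mc G_0=\Sym^n(T_{\PP(V)}(-1))$ is homogeneous and irreducible, hence simple. So a) follows from semicontinuity.

On $\mc X_0=(\PP^2)^{[n]}$ the Picard group is torsion-free and $H_0^3\simeq K^{-1}$. So $H_0$ is the pullback of the line bundle on $\Sym^n\PP^2$ induced by $\mc O(1)$. It is nef and big, and it has no higher cohomology by Kawamata--Viehweg vanishing. Its linear system sends a subscheme with cycle $\sum_i[p_i]$, where $p_i\in\C^3$, to the product $[p_1\cdots p_n]\in\PP(\Sym^n\C^3)$. After shrinking $B$, cohomology and base change gives a morphism $\psi:\mc X\to\PP^d\times B$ which restricts to the complete linear system on each fiber.

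If the $[p_i]$ are distinct, unique factorization shows that $\psi_0$ has one point over $[p_1\cdots p_n]$. Its differential there is injective: if $\sum_i q_i\prod_{j\ne i}p_j$ is a multiple of $\prod_jp_j$, then $p_i$ divides $q_i$ for each $i$. Since $\psi$ is proper, it is a closed immersion over a neighborhood of this point of $\PP^d\times B$. The preimage of that neighborhood has open image in $B$, and b) follows.

The set $\psi_0(P_0)$ contains all the powers $[p^n]$, and these span $\PP^d$. Spanning is an open condition on the $(d+1)$-fold fiber power of $\PP(\mc G)$ over $B$. This fiber power is flat over $B$, so c) follows.

Now fix such a $t$ and let $\phi\in\ker\mathsf r$. By a) it fixes $P_t$ pointwise. The variety $\mc X_t$ is diffeomorphic to $(\PP^2)^{[n]}$, so it is simply connected and its Picard group is torsion-free. From $H_t^3\simeq K^{-1}$ we get $\phi^*H_t\simeq H_t$.

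So $\phi$ induces a projective transformation of $\PP^d$ which fixes $\psi_t(P_t)$ pointwise. This set is irreducible, so it lies in a single eigenspace, and by c) the transformation is the identity. Thus $\psi_t\circ\phi=\psi_t$, and b) gives $\phi=\mathrm{id}$.
\end{proof}

\subsubsection{Sklyanin planes}
The Sklyanin algebras have relations $a\,yz+b\,zy+c\,x^2$ and their cyclic permutations, with $[a:b:c]$ outside a finite subset of $\PP^2$. The point $[1:-1:0]$ gives the polynomial ring, so Theorem \ref{thm:generic_aut} applies on each line through it.

If $E$ is a smooth cubic and $2\tau_A$ and $3\tau_A$ are nonzero, then no nontrivial automorphism of the elliptic curve $\Pic^0(E)$ fixes $\tau_A$. The automorphisms of $(E,\mc O_E(1),\tau_A)$ are then the translations by $E[3]$. Hence $\Aut(M_n(A))\simeq(\Z/3\Z)^2$ at all but finitely many points of a general line through $[1:-1:0]$.

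\subsubsection{Calogero--Moser spaces}
When the family is trivial away from its commutative fiber, there are no exceptional parameters.

\begin{cor}
Let $A$ be the homogenized Weyl algebra. Then $\Aut(M_n(A))\simeq\SL(2)\ltimes\C^2$ for every $n\ge2$.
\end{cor}
\begin{proof}
Let $A^t$ be generated by $x,y$ and a central element $z$, with $xy-yx=tz^2$. Rescaling $x$ shows that $A^t\simeq A$ for all $t\ne0$. By Theorem \ref{thm:generic_aut} we have $\Aut(M_n(A))=\Aut(\PP^2_A)$.

Here $\det\mathsf m=\pm z^3$, so $E$ is a triple line. Its stabilizer in $\PGL(V)$ is the affine group $\GL(2)\ltimes\C^2$, which we represent by linear maps fixing $z$. This group acts on
\[ \Pic^0(E)\simeq H^1(\mc O_E)\simeq H^2(\Pi,\mc O(-3)) \]
through the determinant or its inverse. Since $\tau_A$ is a nonzero element of this line, its stabilizer is $\SL(2)\ltimes\C^2$. Lemmas \ref{lem:C2} and \ref{lem:isom_planes} identify this stabilizer with $\Aut(\PP^2_A)$.
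\end{proof}

\end{document}
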